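\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\N{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\D{\mathcal D}
\newcommand\LL{\mathcal L}
\newcommand\one{\mathbf 1}
\newcommand\m{\mathbf m}
\newcommand\ev{\operatorname{ev}}
\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\newcommand\g{\gamma}
\renewcommand\l{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\p{\partial}

\title{Gromov--Witten Invariants of Toric Fibrations with Degenerate Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Brown's mirror theorem for toric bundles \cite{Brown} to toric fibrations whose fibers may become reducible, multiple, or of higher dimension over a simple normal crossings divisor in the base. The base and the fibers may be orbifolds, and no positivity is assumed. A hypergeometric modification takes a series built from genus-0 invariants of the strata of the base to the Lagrangian cone of the total space. When the general fiber is connected, it computes all genus-0 invariants of the total space.
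\end{abstract}

\section{Formulations}

{\bf 1.1. Lagrangian cones.} An {\em orbifold} is a smooth proper Deligne--Mumford stack over $\C$ with projective coarse moduli space. For an orbifold $M$, let $H(M)$ be the rational cohomology of its inertia stack, whose components are called {\em sectors}. Products in $H(M)$ are ordinary cup-products. Pull-backs and Gysin maps are taken between inertia stacks. One letter stands for a divisor, its line bundle and its first Chern class.

We shall let parameters carry degrees, as Novikov's variables do. A {\em degree monoid} $\Gamma$ is a submonoid of a $\Q$-vector space, with an additive norm $|\g|\geq 0$ and an additive map from the Mori cone $MC(M)$ to $\Gamma$. We require that the norm vanishes only at $0$, that only finitely many elements have norm below any bound, and that on $MC(M)$ the norm is given by an ample class. A {\em degree function} of a line bundle $L$ is an additive map $\g\mapsto L(\g)\in\Q$ which extends the degree of $L$ on curves, has bounded denominators, and is $O(|\g|)$. The basic example is $\Gamma=MC(M)\oplus\N^n$, with arbitrary rational degrees assigned to the $n$ new generators. Write $\g'\prec\g$ if $\g-\g'\in\Gamma\setminus 0$.

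Fix a supercommutative $\Q$-algebra $R$. A {\em series} on $M$ is an even expression
\[ f=z+\sum_{\g\neq 0}f_\g Q^\g,\qquad f_\g\in H(M)\otimes R[z,z^{-1}].\]
Split $f_\g=[f_\g]_++[f_\g]_-$ into non-negative and negative powers of $z$. The {\em defect} of $f$ in degree $\g$ is
\begin{equation}\label{defect}
\eps_\g(f):=[f_\g]_- -\sum\frac{1}{n!}(\ev_0)_*\left[\frac{1}{z-\psi_0}\prod_{a=1}^n\ev_a^*[f_{\g_a}]_+(-\psi_a)\right].
\end{equation}
The sum runs over all decompositions $\g=\b+\g_1+\dots+\g_n$ with $\b\in MC(M)$ and $\g_a\neq 0$. The virtual push-forward is from the moduli space $M_{0,1+n,\b}$ of genus-0 stable maps. For orbifolds we use the conventions of \cite{Tseng, CCIT1}: the $\psi$-classes come from the coarse curve, and $(\ev_0)_*$ is adjoint to $\ev_0^*$ under the orbifold Poincar\'e pairing. Note that the sum involves only coefficients of degrees $\prec\g$.

Series with no defects are the points of Givental's {\em Lagrangian cone} $\LL_M$ \cite{Givental_symplectic}. (Our $z$ is the $-z$ of \cite{Brown}.) Such a point is determined by its polynomial part, which is arbitrary. The point with polynomial part $z+\tau$ is the {\em J-function} $J_M(z,\tau)$.

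Suppose that some line bundles on $M$ have been given degree functions. Let $\one_\g\in H(M)$ be the sum of the unit classes of those sectors on which each of these bundles $L$ has age $\equiv -L(\g)\pmod\Z$. A series is {\em graded} if $f_\g=\one_\g f_\g$ for all $\g$. The degree of a line bundle on a twisted curve is congruent to the sum of its ages at the marked points. Hence a point of $\LL_M$ is graded whenever its polynomial part is. All series below are graded. For manifolds with integer degrees, $\one_\g=1$.

{\bf 1.2. The cone of a pair.} For a class $U$ and $u\in\Q$, put
\[ (U)_u:=\frac{\prod_{m\leq u}(U+mz)}{\prod_{m\leq 0}(U+mz)},\qquad
\{U\}_u:=\begin{cases}\prod_{0<m\leq u}(U+mz),& u\geq 0,\\ \prod_{u<m<0}(U+mz),& u<0,\end{cases}\]
where $m\equiv u\pmod\Z$. Thus $(U)_u=\{U\}_u$ for $u\geq 0$. For $u<0$, the expression $1/(U)_u$ equals $U\{U\}_u$ if $u$ is an integer, and $\{U\}_u$ otherwise.

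Let $B$ be an orbifold, and $D=D_1+\dots+D_r$ a simple normal crossings divisor. This means that each {\em stratum} $D_S=\bigcap_{i\in S}D_i$ is empty or smooth of codimension $|S|$; in particular $D_\emptyset=B$. Give the $D_i$ degree functions, and set
\[ S(\g):=\{i\ |\ D_i(\g)<0\}.\]
A {\em system} on $(B,D)$ is a collection of even elements
\[ f_\g\in\one_\g H(D_{S(\g)})\otimes R[z,z^{-1}],\qquad f_0=z.\]
It defines a series $f^S$ on every stratum $D_S$:
\begin{equation}\label{system}
f^S_\g:=\iota_*\left(f_\g|_{D_{S\cup S(\g)}}\right)\prod_{i\in S\triangle S(\g)}\{D_i\}_{D_i(\g)}.
\end{equation}
Here $\triangle$ is the symmetric difference, and $\iota$ always denotes an inclusion of strata. The {\em cone of the pair} $\LL_{B,D}$ is the set of systems such that $f^S\in\LL_{D_S}$ for all $S$. Of the $2^r$ conditions in each degree, one implies the others.

{\tt Proposition 1.} {\em A system lies in $\LL_{B,D}$ provided that $\eps_\g(f^{S(\g)})=0$ for all $\g$. Consequently, any choice of the polynomial parts $[f_\g]_+$, $\g\neq 0$, extends to a unique point of $\LL_{B,D}$.}

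The second assertion follows from the first, since $f_\g^{S(\g)}=f_\g$, so that (\ref{defect}) is a recursive formula for $[f_\g]_-$. The resulting systems will play the role of the J-function of the base.

{\bf 1.3. Fibrations with degenerate fibers.} Let a complex torus $T^K$ act on $\C^N$ by an integer $K\times N$-matrix $\m=(m_{ij})$ of rank $K$. For a generic $\omega\in\Q^K\cap\m(\R^N_+)$, the quotient $Y=\C^N//_\omega T^K$ is a smooth toric stack. It is covered by the charts $\{x_j\neq 0,\ j\in\a\}$, where $\a$ runs over the $K$-element sets of columns of which $\omega$ is a positive combination. These sets label the fixed points.

Let $(a_{ij})$ be an integer $r\times N$-matrix whose rows are linearly independent and generate the cone $\ker\m\cap\R^N_+$. Equivalently, the monomials
\[ w_i=\prod_j x_j^{a_{ij}},\qquad i=1,\dots,r,\]
define a proper surjective toric morphism $w:Y\to\C^r$. Let $L_1,\dots,L_N$ be line bundles on $B$ with degree functions, such that $\sum_j a_{ij}L_j=D_i$ both as line bundles and as degree functions. Denote by $s_i$ a section defining $D_i$. On the $Y$-bundle $Y_B=(\bigoplus L_j)//_\omega T^K$, the monomial $w_i$ and $s_i$ are sections of the same line bundle. Put
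\[ E:=\{w_1=s_1,\ \dots,\ w_r=s_r\}\subset Y_B.\]
We call $\pi:E\to B$ a {\em toric fibration degenerating over $D$}. Its fibers are those of $w$. The space $E$ is an orbifold, and the divisors $E_j=\{x_j=0\}$ form a simple normal crossings divisor $\p E$ (see 5.1). Here are some examples.

\begin{itemize}
\item For $r=0$ we obtain the toric bundles of \cite{Brown, JTY}.
\item If $Y$ is $\PP^1\times\C$ blown up at a point over $0$, the fibers are lines which break in two over $D$.
\item If $Y$ is $\C^r$ blown up at the origin, $E$ is the blow-up of $B$ along $D_1\cap\dots\cap D_r$. Weighted and iterated blow-ups along strata arise in the same way.
\item Let $w_i=x_i^{n_i}x_{r+i}$, let the $i$-th factor of $T^r$ act on $(x_i,x_{r+i})$ with weights $(-1,n_i)$, and let $\omega>0$. Then $E$ is the stack of $n_i$-th roots of the $D_i$.
\end{itemize}

The characters of $T^K$ give line bundles $P_1,\dots,P_K$ on $E$. For $\D=(\g,d)\in\Gamma\times\Q^K$ put $P_i(\D)=d_i$, $Q^\D=Q^\g q^d$, and
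\[ U_j=\sum_i P_im_{ij}+L_j,\qquad U_j(\D)=\sum_i d_im_{ij}+L_j(\g).\]
The class of $E_j$ is $U_j$. Fix a sufficiently divisible integer $e$. Let $\Gamma_E$ be generated by those $\D\in\Gamma\times\frac1e\Z^K$ for which there is an $\a$ with $U_j(\D)\geq 0$ for all $j\in\a$. It contains the degrees of all curves in $E$. For each $\a$ we can write
\begin{equation}\label{chart}
d=d^\a(\g)+\sum_{j\in\a}U_j(\D)\,e_j^\a,
\end{equation}
where $d^\a$ is linear in the $L_j(\g)$, and $\{e_j^\a\}$ is the basis dual to the columns $j\in\a$. Since $\omega(e^\a_j)>0$, the norm $|\g|+\epsilon\,\omega(d)$ with small $\epsilon>0$ makes $\Gamma_E$ a degree monoid.

Finally, set $A(\D):=\{j\ |\ U_j(\D)<0\}$ and $E_A=\bigcap_{j\in A}E_j$. We have $\sum_j a_{ij}U_j(\D)=D_i(\g)$. If this is negative, then $w_i$ vanishes on $E_{A(\D)}$. Therefore $\pi$ maps $E_{A(\D)}$ to $D_{S(\g)}$.

{\bf 1.4. Main results.}

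{\tt Theorem 1.} {\em Let $E\to B$ be a toric fibration degenerating over $D$. For a point $f\in\LL_{B,D}$, define its {\bf\em hypergeometric modification} $F$ by
\[ F_\D:=\one_\D\ \pi^*f_\g\ \frac{\prod_{i\notin S(\g)}(D_i)_{D_i(\g)}}{\prod_{j\notin A(\D)}(U_j)_{U_j(\D)}}\qquad\text{on } E_{A(\D)}.\]
Then $F\in\LL_{E,\p E}$. In particular, the cone $\LL_E$ contains the series}
\[ I_E:=\sum_{\D=(\g,d)}Q^\g q^d\ \iota_*F_\D\prod_{j\in A(\D)}\{U_j\}_{U_j(\D)}.\]

If $F_\D\neq 0$, then all $x_j$ with $U_j(\D)\notin\Z_{\geq 0}$ vanish at a common point, and so $\D\in\Gamma_E$. Suppose that some $x_j$ vanishes nowhere on $E$. Then $U_j(\D)\geq 0$ in all non-zero terms, while $U_j$ has degree $0$ on curves. By (\ref{defect}), we stay on the cone after {\em discarding} the terms with $U_j(\D)\neq 0$.

The cohomology of $E$ need not be generated by the $P_i$ over that of $B$, because it includes the cohomology of strata of $D$. The next theorem shows that $I_E$ accounts for all of it.

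{\tt Theorem 2.} {\em Suppose that the general fiber is connected, i.e.\ that $(a_{ij})$ maps $\Z^N$ onto $\Z^r$. Then there are an explicit basis $\phi_1,\dots,\phi_n$ of $H(E)$ and a point $f\in\LL_{B,D}$ over $\Gamma=MC(B)\oplus\N^n$ with the following property. The series $I_E$ is a power series in $n$ parameters $t_b$ and in Novikov's variables $Q^\b q^d$, $\b\in MC(B)$, and
\[ I_E\equiv z+\sum_b t_b\phi_b\]
modulo Novikov's variables and terms quadratic in $t$. Consequently
\[ J_E(z,\tau(t))=\sum_b c_b(z,t)\,z\frac{\p I_E}{\p t_b}\]
for unique $c_b$ with no negative powers of $z$ and an invertible change of variables $\tau(t)\in H(E)$. Thus $I_E$ determines the whole cone $\LL_E$.}

If the $D_i$ are nef, then $S(\b)=\emptyset$ for all curve classes. By Proposition 1, the J-function of a manifold $B$ then lies in $\LL_{B,D}$.

{\tt Corollary 1.} {\em Let $B$ be a manifold with $J_B=\sum J_\b Q^\b$, and let all $D_i$ be nef. Then
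\[ \sum_{\D=(\b,d)}Q^\b q^d\ \one_\D\ J_\b(z,\tau)\ \frac{\prod_i(D_i)_{D_i(\b)}}{\prod_j(U_j)_{U_j(\D)}}\ \in\ \LL_E.\]}

For $r=0$ this is Theorem 1 of \cite{Brown}, together with its extension \cite{JTY} to orbifold fibers. The exponential factors which appear there are restored by the divisor equation.

{\tt Corollary 2.} {\em Let $D$ be any simple normal crossings divisor, and $E$ the stack of $n_i$-th roots of the $D_i$. Give the root bundles the degree functions $D_i(\g)/n_i$. Then for every $f\in\LL_{B,D}$,
\[ \sum_\g Q^\g\,\iota_*(\one_\g\pi^*f_\g)\prod_{i\notin S(\g)}\frac{(D_i)_{D_i(\g)}}{(D_i/n_i)_{D_i(\g)/n_i}}\prod_{i\in S(\g)}\{D_i/n_i\}_{D_i(\g)/n_i}\ \in\ \LL_E.\]}

This is Theorem 1 for the last example of 1.3, after discarding the terms with $U_{r+i}(\D)\neq 0$. For nef $D_i$ it is due to Fan--Tseng--You \cite{FTY} and Tseng--You \cite{TY}.

{\bf 1.5. Remarks.}

The formula of Corollary 1 fails without nefness. Let $B$ be a K3 surface, $D\cong\PP^1$ a $(-2)$-curve with point class $p$, and $E$ the blow-up of $B\times\PP^1$ along $D\times 0$. Let $U_0$ be the exceptional divisor, and $U_2$ the proper transform of $D\times\PP^1$. The curves $D\times t$ have moduli space $\PP^1$ and obstruction bundle $\mathcal O(-1)$, so their virtual number is $-1$. As $J_B$ has no terms of non-zero degree, Corollary 1 would predict $0$. On the other hand, the point of $\LL_{B,D}$ with zero polynomial parts has $f_{[D]}=z/(p+z)^2$. The coefficient of $I_E$ in the degree of $D\times t$ is therefore
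\[ \iota_*\frac{z(U_2-z)}{(p+z)^2}=\iota_*\left(-1-\frac{U_0}{z}+\frac{2pU_0}{z^2}\right).\]
By the dilaton equation, the last term gives the correct number $-1$.

Brown's theorem has been extended to non-split projective and toric bundles by Iritani--Koto \cite{IK} and Koto \cite{Koto}, and to non-split flag bundles by Ciocan-Fontanine--Koto \cite{CFK}. All these fibrations are locally trivial. Theorem 1 removes local triviality. It retains the splitting into line bundles, and so does not contain those results.

Corollary 1 also follows from \cite{Brown, JTY} and the quantum Lefschetz theorem \cite{CG, CCIT1}, as in \cite{FTY}. Blow-ups are treated under a convexity assumption in \cite{CLS}. Wang \cite{Wang1, Wang2} proved Lefschetz-type theorems for semi-positive non-convex complete intersections in orbifolds; parameters carrying degrees occur in his work and in the extended I-functions of \cite{CCIT2}. For relative invariants of one smooth non-nef divisor, You \cite{You1, You2} found that the J-function has to be evaluated at a point which depends on the invariants of the divisor. The cone $\LL_{B,D}$ builds in a correction of this kind. Algorithms which reconstruct invariants from those of strata, without closed formulas, are given in \cite{MP, BNR} and, for logarithmic invariants of broken toric bundles, in \cite{MR}.

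The proof is organized as follows. In Sections 2 and 3 we adapt known tools to graded series: symmetries of the cones \cite{CG, CCIT1, Brown} and the localization recursion \cite{Givental_toric, Brown, CCIT2}. In Section 4 we prove Proposition 1 by localization on a deformation to the normal cone, the space which also underlies Iritani's work on blow-ups \cite{Iritani}. In Section 5 we realize $E$ as a stratum of a simple normal crossings divisor in a compact toric bundle. In each degree, the one stratum on which Proposition 1 requires a check turns out to be a locally trivial toric bundle over some $D_S$, and Brown's method applies to it.

\section{Symmetries}

{\bf 2.1. Differential operators.} A line bundle $L$ with a degree function defines the operator
\[ \nabla_L(vQ^\g)=(L+L(\g)z)\,vQ^\g.\]

{\tt Lemma 1.} {\em Let $\Phi$ be a power series without constant term in the $Q^\g$, and possibly in further formal parameters, whose coefficients are polynomials in $z$ and in operators $\nabla_L$. Then $e^{\Phi/z}$ preserves $\LL_M$.}

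{\em Proof.} The tangent space $T_f$ to the cone at $f$ contains $f/z$, is stable under multiplication by $z$, and is generated over polynomials in $z$ by the derivatives $\p_vJ_M(z,\tau)$ at some point $\tau$ \cite{Givental_symplectic, CCIT1}. Let $\p$ be the derivation $Q^\g\mapsto L(\g)Q^\g$. The divisor equation and the chain rule give
\[ \nabla_L\left(\p_vJ_M(z,\tau)\right)=z\p_{L+\p\tau}\p_vJ_M(z,\tau).\]
This lies in $T_f$ by the quantum differential equation. Hence $\Phi f/z\in T_f$ at every point of the cone.

Now put $f_s=e^{s\Phi/z}f$, and suppose that the defect of $f_s$ vanishes up to some order. Then $f_s$ agrees up to this order with a point of the cone. Since $\Phi$ has no constant term, the tangency just proved shows that the $s$-derivative of the defect vanishes up to a higher order. The defect is zero at $s=0$, and the lemma follows by induction.

{\bf 2.2. Twisting.} Let a torus act trivially on $M$, and let $\mathcal N=\bigoplus U_j$ be a sum of equivariant line bundles with non-zero weights and with degree functions. On $M_{0,1+n,\b}$, consider the virtual bundle $H^0-H^1$ of the pull-back of $\mathcal N$ to the curve. Subtract from it the isotropy-invariant part of the fiber of $\mathcal N$ at the marked point $0$. Inserting the inverse equivariant Euler class of this difference into (\ref{defect}) defines the {\em twisted defect} and the {\em twisted cone}. Here coefficients are Laurent series at $z=0$, which is harmless because the $\psi$-classes are nilpotent. Put
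\[ f^{tw}:=\sum_\g\frac{f_\g Q^\g}{\prod_j(U_j)_{U_j(\g)}}.\]

{\tt Lemma 2.} {\em If $f\in\LL_M$, then $f^{tw}$ lies on the twisted cone.}

{\em Proof.} We follow \cite{CCIT1}. It suffices to treat the weights as independent variables. We write the argument for one summand, of weight $\l$ and non-equivariant class $L$; for several summands the operators multiply. Put $s(x)=-\log(1+x/\l)=\sum s_kx^k/k!$ and $s_{-1}=0$. With $B_m$ the Bernoulli numbers, let
\[ G(x)=\sum_{l,m\geq 0}s_{l+m-1}\frac{B_m}{m!}\frac{x^l}{l!}(-z)^{m-1},\qquad\text{so that}\quad G(x-z)-G(x)=s(x).\]
Let $\Delta$ be multiplication by $e^{G(L-az)}$ on the sectors where $L$ has age $a$. The quantum Riemann--Roch theorem \cite{CG, Tseng} says that $\Delta$ maps $\LL_M$ to the cone twisted by the characteristic class $\exp\sum s_k\operatorname{ch}_k$. By Lemma 1, with the formal parameter $1/\l$, the latter cone contains $\Delta e^{-G(\nabla_L)}f$. Since $f$ is graded, the coefficient of $Q^\g$ in this series is
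\[ f_\g\, e^{G(L-az)-G(L+L(\g)z)}=\frac{\l^{\lceil L(\g)\rceil}f_\g}{(L+\l)_{L(\g)}}.\]
The inverse Euler class differs from $\exp\sum s_k\operatorname{ch}_k$ by the factor $\l^{-\operatorname{rank}}$. By Riemann--Roch, the virtual bundle in a term of (\ref{defect}) has rank $\lceil L(\g)\rceil-\sum_a\lceil L(\g_a)\rceil$. So passing to the Euler class removes exactly the factors $\l^{\lceil L(\g)\rceil}$.

{\bf 2.3. Gerbes.} Let $\a$ be a set of $K$ independent columns of $\m$, and $L_j$, $j\in\a$, line bundles on $M$. Let $\pi:M_\a\to M$ be the gerbe of $K$-tuples of line bundles $P_i$ with trivializations of the $U_j=\sum P_im_{ij}+L_j$, $j\in\a$. It is banded by the finite group $G_\a=\ker(T^K\to(\C^*)^\a)$. Suppose that the $L_j$ and $P_i$ have degree functions for which the $U_j(\g)$, $j\in\a$, are integers.

{\tt Lemma 3.} {\em If $f\in\LL_M$, then $\sum_\g\one_\g\pi^*f_\g\,Q^\g\in\LL_{M_\a}$.}

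{\em Proof.} Consider a term of (\ref{defect}). Each sector carrying $f_{\g_a}$ has exactly one lift to $M_\a$ with the ages prescribed by $\one_{\g_a}$. The ages at the marked point $0$ are then forced, and they put the output in the support of $\one_\g$.

We use the push-forward formula for banded gerbes (\cite{AJT} for manifolds, \cite{TT} for orbifolds). It says that, for fixed sectors, the virtual class of stable maps to $M_\a$ pushes forward to that of stable maps to $M$, multiplied by the weighted number of lifts of a map from a smooth curve. Line bundles on a smooth twisted curve of genus $0$ are classified by their degree and ages, subject only to the congruence in 1.1. So there is one lift, with automorphism group $G_\a$, and the multiplier is $1/|G_\a|$. Each sector of $M_\a$ has the same degree $1/|G_\a|$ over its image. Hence the term for $M_\a$ is obtained from the term for $M$ by applying $\one_\g\pi^*$.

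\section{Localization}

{\bf 3.1. Recursion.} We shall apply virtual localization \cite{GP} to two kinds of smooth stacks $W$ with an action of a torus $T$: the blow-up of 4.2 and the toric bundles of 5.2. Both have the following features.

\begin{itemize}
\item $W$ is proper over a point or over $\C$, and the fixed loci $W_\a$ are compact. The equivariant cohomology $H_T(W)$ of the inertia stack is free over that of a point, so it embeds into the cohomology of the fixed loci.
\item $W$ maps to a base on which $T$ acts trivially. In equivariant K-theory, the tangent bundle is a sum of line bundles $U_j$ and a class of weight zero pulled back from the base. The normal bundle of $W_\a$ is the sum of those $U_j$ which have non-zero weight on it.
\item Compact closures of one-dimensional orbits lie in fibers over the base. Those meeting $W_\a$ form finitely many families. Each family has one member through each point of a suborbifold $i:V\subset W_\a$, and is tangent there to one of the $U_j$, which we call $\chi$. No two families at $W_\a$ have weights of opposite directions.
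\end{itemize}

A component of a fixed stable map which covers such an orbit closure is a {\em leg}. Write $\delta$ for its degree, $c=\chi(\delta)>0$, $c_j=U_j(\delta)$, and $W_{\a'}$ for the fixed locus at its other end. The tangent line to the coarse leg at $W_\a$ has class $\chi/c$. Therefore the restriction of $U_j$ to the other end is $U_j+c_jz$ evaluated at $z=-\chi/c$. For a degree $\D$ with $u_j=U_j(\D)$, put
\begin{equation}\label{split}
C_j:=\frac{\prod_{m\leq 0}(U_j+mz)}{\prod_{m\leq c_j}(U_j+mz)}\quad(m\equiv u_j),\qquad\text{so that}\quad\frac{1}{(U_j)_{u_j}}=\frac{C_j}{(U_j+c_jz)_{u_j-c_j}}.
\end{equation}

Let $F$ be a graded point of the equivariant cone of $W$ whose polynomial part has {\em non-localized} coefficients, i.e.\ coefficients in $H_T(W)\otimes R$. Since evaluation maps are proper, each $F_\D$ is a Laurent series in $1/z$ with non-localized coefficients. Its restrictions $F^\a_\D$ to the fixed loci are rational in $z$ and have the following properties.

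(i) {\em Expanded at $z=0$, the series $F^\a$ lies on the cone of $W_\a$ twisted by the normal bundle.}

(ii) {\em The function $F^\a_\D$ becomes regular outside $z=0,\infty$ after subtracting the fractions
\begin{equation}\label{recursion}
i_*\left[\frac{1}{\chi+cz}\left(F^{\a'}_{\D-\delta}\ {\prod_j}'\,C_j\right)\Big|_{z=-\chi/c}\right],
\end{equation}
one for each family and each $c>0$ with $c\equiv\chi(\D)\pmod\Z$.}

The prime means that linear factors which have weight zero at $z=-\chi/c$ are omitted; one of them is $\chi+cz$. The class $F^{\a'}_{\D-\delta}$ is pulled back by evaluation at the other end of the leg.

This is the computation of \cite[2.5]{Brown}, in the orbifold form of \cite{CCIT2, JTY}. We recall where the terms come from. The fraction (\ref{recursion}) collects the fixed maps on which the marked point $0$ is the end of a leg.

\begin{itemize}
\item Near this end the leg has the form $x\mapsto\operatorname{const}\cdot x^{kc}$, where $k$ is the order of the isotropy group of the marked point. So, for a given sector, such legs form a moduli space of degree $1/c$ over that sector of $V$. Together with $\psi_0=-\chi/c$, this gives $1/(\chi+cz)$.
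\item The age of $U_j$ at the marked point is $\equiv u_j$. Hence $H^0$ of $U_j$ on the leg has weights $U_j-m\chi/c$ with $m\equiv u_j$ and $0\leq m\leq c_j$, and $H^1$ has those with $c_j<m<0$. Their moving parts, combined with the normal Euler class of the sector of $W_\a$, give $\prod'C_j$.
\item The rest of the curve, with the smoothing of the node, gives $F^{\a'}_{\D-\delta}$ at $z=-\chi/c$. With the conventions of 1.1, a node is glued by the orbifold Poincar\'e pairing and weighted by the smoothing of the coarse curve, so no further factors occur.
\end{itemize}

In all other fixed maps, the marked point $0$ lies on a subcurve mapped to $W_\a$. They sum to the twisted version of the sum in (\ref{defect}), with the fractions (\ref{recursion}) added to the input. This gives (i).

{\bf 3.2. Comparison.} Let $G$ be a graded series on $W$ whose coefficients $G_\D$ are Laurent series in $1/z$ with non-localized coefficients. Suppose that the $G_\D^\a$ are rational in $z$ and satisfy (ii).

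{\tt Lemma 4.} {\em Suppose that the twisted defects of all $G^\a$ vanish in degrees $\prec\D$. Then their twisted defects in degree $\D$ are the restrictions of one non-localized class, namely $\eps_\D(G)$. In particular, if $G$ satisfies (i), then it lies on the cone of $W$.}

{\em Proof.} Let $F$ be the point of the cone with the same polynomial part as $G$. By induction, $F=G$ in degrees $\prec\D$, and so $\eps_\D(G)=G_\D-F_\D$. By (ii), the difference $G^\a_\D-F^\a_\D$ has no finite poles other than $0$. It vanishes at infinity, and therefore equals its principal part at $0$. By (i) for $F$, this principal part is the twisted defect of $G^\a$.

\section{Strata}

{\bf 4.1. One divisor.} Let $i:Z\subset M$ be a smooth divisor in an orbifold, with a degree function. We say that series $f$ on $M$ and $g$ on $Z$ {\em match} if for every $\g$, with $n=Z(\g)$,
\[ g_\g=\{Z\}_n\,i^*f_\g\quad\text{for } n\geq 0,\qquad f_\g=\{Z\}_n\,i_*g_\g\quad\text{for } n<0.\]
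A sector on which $Z$ has age zero is transverse to $Z$, and any other sector lies in $Z$. So $i^*i_*$ and $i_*i^*$ act in degree $\g$ as multiplication by $Z$ if $n$ is an integer, and as the identity otherwise. We need the following form of the quantum Lefschetz principle.

{\tt Lemma 5.} {\em Let $f$ and $g$ match and have no defects in degrees $\prec\g$. If $Z(\g)\geq 0$, then $\eps_\g(f)=0$ implies $\eps_\g(g)=0$. If $Z(\g)<0$, then $\eps_\g(g)=0$ implies $\eps_\g(f)=0$.}

The proof occupies 4.2 and 4.3.

{\bf 4.2. Deformation to the normal cone.} Let $W$ be the blow-up of $M\times\C$ along $Z\times 0$, and let $T=\C^*$ act on $\C$ with weight $\l$. Let $U_0$ be the exceptional divisor, and $U_1,U_2$ the proper transforms of $M\times 0$ and $Z\times\C$. In K-theory, the tangent bundle is $U_0\oplus U_1\oplus U_2$ plus the pull-back of $T_M-\mathcal O(Z)-\mathcal O$. The fixed loci are $U_1\cong M$ and $Z':=U_0\cap U_2\cong Z$, and
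\[ (U_0,U_1,U_2)|_M=(Z,\ \l-Z,\ 0),\qquad (U_0,U_1,U_2)|_{Z'}=(\l,\ 0,\ Z-\l).\]
The legs cover the fibers of the exceptional divisor. They join $Z\subset M$ to $Z'$, and have $(c_0,c_1,c_2)=(-c,c,c)$.

We use degrees $\D=(\g,k)$, where $k\in\frac1e\Z$, with
\[ (u_0,u_1,u_2)=(-k,\ k,\ l),\qquad l:=n+k,\quad n=Z(\g).\]
The degree monoid is generated by the pairs with $k\geq 0$ or $l\geq 0$, and has norm $|\g|+\epsilon k$. Define a series $G$ by its restrictions:
\begin{align*}
G_\D|_M&=\frac{f_\g\prod_{-k<m\leq n}(Z+mz)}{l!\,z^l\,(\l-Z)_k}&&\text{if } l\in\Z_{\geq 0},\\
G_\D|_{Z'}&=\frac{g_\g}{k!\,z^k\,(\l)_{-k}\,(Z-\l)_l}&&\text{if } k\in\Z_{\geq 0},
\end{align*}
and zero otherwise. For $l\in\Z_{\geq 0}$, matching implies
\begin{align}
i^*f_\g\prod_{-k<m\leq n}(Z+mz)&=g_\g/(Z)_{-k},\label{pull}\\
f_\g\prod_{-k<m\leq n}(Z+mz)&=\{Z\}_{-k}\,i_*g_\g\qquad\text{if } k>0.\label{push}
\end{align}
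By (\ref{pull}), the restriction of $G_\D$ to $Z\subset M$ (for integer $l$) and its restriction to $Z'$ (for integer $k$) are given by the same expression
\begin{equation}\label{ends}
g_\g\Big/\prod_{j=0}^2(U_j)_{u_j}.
\end{equation}
Let us check the hypotheses of 3.2.

{\em The coefficients of $G$ are non-localized.} Expanded at $z=\infty$, both restrictions have coefficients polynomial in $\l$. If $n\notin\Z$, each relevant sector of $W$ retracts to a single sector of $M$ or of $Z'$, and nothing more is needed.

If $n\in\Z$, a relevant sector of $W$ is the blow-up of $V\times\C$ along $(V\cap Z)\times 0$, where $V$ is a sector of $M$. Its equivariant cohomology is spanned by classes with restrictions $(x,i^*x)$ and $(i_*y,\l y)$. So it consists of the pairs $(x,y)$, polynomial in $\l$, such that
\begin{equation}\label{congruence}
i^*x=y\quad\text{at}\quad\l=Z.
\end{equation}
At $\l=Z$ the two restrictions of each $U_j$ coincide, so (\ref{ends}) gives (\ref{congruence}).

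{\em The series $G$ satisfies (ii).} On $Z'$, the poles other than $0,\infty$ come from the factors $U_2+cz$ with $0<c\leq l$. Applying (\ref{split}) to (\ref{ends}) gives exactly the fractions (\ref{recursion}). For $c>l$ these fractions vanish, since $l-c<0$.

On $M$, the poles come from the factors $U_1+cz$ with $0<c\leq k$. For $c>k$ the fractions vanish, since $k-c<0$. For $k>0$, formula (\ref{push}) shows that $G_\D|_M$ is $i_*$ of the expression (\ref{ends}), with the factor $U_0+0z$ deleted if it is present. This is the one factor of weight zero, besides $U_1+cz$, which is omitted in (\ref{recursion}). So (\ref{split}) again gives the required fractions.

{\bf 4.3. Vanishing of the defect.} Let $q$ be the variable of degree $(0,1)$. In the notation of 2.2, with twisting by the normal bundles,
\[ G|_M=\left((1+q)^{\nabla_Z/z}f\right)^{tw},\qquad G|_{Z'}=\left(e^{q/z}g\right)^{tw}.\]
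Here $f_\g$ is placed in degree $(\g,-n)$, and $g_\g$ in degree $(\g,0)$. Let $f^\circ,g^\circ$ be the points of $\LL_M,\LL_Z$ with the same polynomial parts as $f,g$. By Lemmas 1 and 2, the same formulas applied to $f^\circ,g^\circ$ give points of the twisted cones. Under the hypothesis of Lemma 5, $f-f^\circ$ and $g-g^\circ$ vanish in degrees $\prec\g$, and equal $\eps_\g(f)$ and $\eps_\g(g)$ in degree $\g$.

Suppose that $n\geq 0$ and $\eps_\g(f)=0$. Then $G$ has no twisted defects in degrees $\prec(\g,0)$. In degree $(\g,0)$ its twisted defects are
\[ 0\quad\text{on } M,\qquad\left[\frac{\eps_\g(g)}{(Z-\l)_n}\right]_-\quad\text{on } Z',\]
where $[\ ]_-$ is the principal part at $z=0$. By Lemma 4 they are the restrictions of a non-localized class.

If $n=0$, then (\ref{congruence}) gives $\eps_\g(g)=0$, because $\eps_\g(g)$ does not depend on $\l$. If $n>0$, the principal part is polynomial in $\l$ and tends to $0$ as $\l\to\infty$. So it vanishes. Multiplying back by $(Z-\l)_n$, we see that $\eps_\g(g)$ is regular at $z=0$. As it has only negative powers of $z$, it is zero.

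Suppose now that $n<0$ and $\eps_\g(g)=0$. Then there are no twisted defects in degrees $\prec(\g,-n)$. In this degree, the twisted defect on $M$ is $[\eps_\g(f)/(\l-Z)_{-n}]_-$. Again it is polynomial in $\l$ and tends to $0$ as $\l\to\infty$. Hence $\eps_\g(f)=0$, and Lemma 5 is proved.

{\bf 4.4. Proof of Proposition 1.} For any system $f$ and any $i\notin S$, the series $f^S$ and $f^{S\cup i}$ match. This follows from (\ref{system}), by transverse base change if $i\notin S(\g)$, and by composition of Gysin maps if $i\in S(\g)$.

Assume by induction that no $f^S$ has defects in degrees $\prec\g$. We are given that $\eps_\g(f^{S(\g)})=0$. Any set $S$ is reached from $S(\g)$ by adding indices with $D_i(\g)\geq 0$ and removing indices with $D_i(\g)<0$. By Lemma 5, the defect in degree $\g$ remains zero at each step.

\section{Fibrations}

{\bf 5.1. Compactification.} The polyhedron $\m^{-1}(\omega)\cap\R^N_+$ of $Y$ is the sum of a polytope $\Pi$ and the cone generated by the rows $a_i$. The normal fan of $\Pi+\sum_i[0,a_i]$ is complete. Over the region where all $a_i\geq 0$ it coincides with the fan of $Y$, and no $a_i$ changes sign on any of its cones. Choose a projective simplicial refinement without new rays. It still contains the fan of $Y$.

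Let $b_1,\dots,b_N$ be the coordinate functions restricted to $\ker\m$. On each ray outside the fan of $Y$, choose a non-zero integer combination $\sum k_jb_j$. Add a new coordinate for it, and a new factor of the torus, acting with weight $1$ on this coordinate and with weights $-k_j$ on the old $x_j$. For a suitable new $\omega$, the quotient is a compact toric orbifold $X$ with the chosen fan, and $Y$ is the locus where the new coordinates are non-zero.

Take $L_j$ trivial, with zero degree function, for $j>N$, and extend the notation of 1.3 to the $X$-bundle $X_B$. Each $w_i$ extends to an invariant Laurent monomial $\prod x_j^{a_{ij}}$, which defines a morphism $X\to\PP^1$. Negative exponents occur only for $j>N$, and each $j>N$ has one. Write $a^\pm_{ij}=\max(\pm a_{ij},0)$, and consider the divisors
\[ H_i:=\Big\{\prod_j x_j^{a^+_{ij}}=s_i\prod_j x_j^{a^-_{ij}}\Big\}\subset X_B.\]
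As line bundles with degree functions,
\begin{equation}\label{H}
H_i=\sum_j a^+_{ij}U_j=D_i+\sum_j a^-_{ij}U_j.
\end{equation}
The two monomials in the equation of $H_i$ have no common zeros. So the $x_j$ with $a_{ij}<0$ vanish nowhere on $H_i$, and $H_1\cap\dots\cap H_r=E$.

{\em The divisors $H_i$ and $\{x_j=0\}$ have simple normal crossings.} Indeed, take a linear relation between the differentials of those functions $w_i-s_i$ and $x_j$ which vanish at a given point. Evaluate it on the vector fields $x_j\p/\p x_j$. Since the rows $a_i$ are independent, the relation involves no $i$ with $w_i\neq 0$. For the remaining $i$ we have $s_i=0$, and these $ds_i$ are independent on $B$. So the relation involves only the $dx_j$, and is trivial.

Denote the strata by
\[ Z_{S,A}:=\bigcap_{i\in S}H_i\cap\bigcap_{j\in A}\{x_j=0\}.\]
Call $(S,A)$ {\em special} if for each $i\in S$ there is a $j\in A$ with $a_{ij}>0$. Then the equation of $H_i$ reduces to $s_i=0$. So $Z_{S,A}$ is a locally trivial bundle over $D_S$, with the toric fiber $X_A=\{x_j=0,\ j\in A\}$. Put
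\[ S'(\D):=\{i\ |\ H_i(\D)<0\}.\]
By the first equality in (\ref{H}), {\em the pair $(S'(\D),A(\D))$ is special for every $\D$.}

{\bf 5.2. Special strata.} Let $f\in\LL_{B,D}$. For a special pair, define a series on $Z_{S,A}$ by
\begin{equation}\label{special}
G^{S,A}_\D:=\one_\D\ \pi^*f^S_\g\ \frac{\prod_{i\in S}\prod_{D_i(\g)<m\leq H_i(\D)}(D_i+mz)}{\prod_{j\notin A}(U_j)_{U_j(\D)}},
\end{equation}
where $m\equiv D_i(\g)\pmod\Z$. If $x_j$ vanishes nowhere on $X_A$, the term is zero unless $U_j(\D)\in\Z_{\geq 0}$. This applies to every $j$ with $a_{ij}<0$ for some $i\in S$. By (\ref{H}), in the remaining terms $H_i(\D)-D_i(\g)$ is a non-negative integer for all $i\in S$, so the numerator is a polynomial.

{\tt Lemma 6.} {\em The series $G^{S,A}$ lies on the cone of $Z_{S,A}$.}

{\em Proof.} Let the torus $T$ which scales all the coordinates act on $W=Z_{S,A}$, and make the classes $U_j$ in (\ref{special}) equivariant. The resulting series has non-localized coefficients. We check (i) and (ii) of 3.1. The lemma then follows from Lemma 4 in the non-equivariant limit.

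The fixed loci are the gerbes $(D_S)_\a$ of 2.3, for the fixed points $\a$ with $\a\cap A=\emptyset$. The normal bundle is the sum of the $U_j$ with $j\notin A\cup\a$. The restriction of (\ref{special}) to this locus vanishes unless $u_j=U_j(\D)\in\Z_{\geq 0}$ for all $j\in\a$, and then $(U_j)_{u_j}=u_j!\,z^{u_j}$ for these $j$.

Using (\ref{chart}), place $f^S_\g$ in degree $(\g,d^\a(\g))$. For $i\in S$, let $\nabla_i$ act in degree $\D$ by $D_i+H_i(\D)z$. All $j$ with $a_{ij}<0$ belong to $\a$, so $H_i$ equals $D_i(\g)$ on $(\g,d^\a(\g))$ and equals $a^-_{ij}$ on $e^\a_j$. The operators
\[ \Phi_j=q^{e^\a_j}\prod_{i\in S}\prod_{m=1}^{a^-_{ij}}(\nabla_i+mz),\qquad j\in\a,\]
therefore commute. The coefficient of $Q^\D$ in $\exp(\sum_{j\in\a}\Phi_j/z)f^S$ is
\[ f^S_\g\ \frac{\prod_{i\in S}\prod_{D_i(\g)<m\leq H_i(\D)}(D_i+mz)}{\prod_{j\in\a}u_j!\,z^{u_j}}.\]
This series lies on $\LL_{D_S}$ by Lemma 1. Applying Lemma 3 and then Lemma 2 to it, we obtain the restriction of (\ref{special}). This proves (i).

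The other poles of the restriction come from the factors $U_j+cz$ with $j\notin A\cup\a$ and $0<c\leq u_j$. They are distinct, because the weights of these $U_j$ are linearly independent. Since $X_A$ is compact, each such $U_j$ is the tangent line $\chi$ of one family of orbits, parametrized by the whole fixed locus. Subtracting the degree $\delta$ of a leg changes neither $\g$ nor $H_i(\D)$ for $i\in S$. So $\pi^*f^S_\g$ and the numerator of (\ref{special}) are the same in degrees $\D$ and $\D-\delta$.

By the congruence between degrees and ages, the leg joins the sectors of $\one_\D$ to those of $\one_{\D-\delta}$ over the same sector of $D_S$. Now (\ref{split}), applied to the denominator of (\ref{special}), gives the fraction (\ref{recursion}); the only factor of weight zero is $\chi+cz$. For $c>u_j$ the fraction vanishes, because $j\in\a'$ and $U_j(\D-\delta)<0$. This proves (ii).

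{\bf 5.3. End of the proof of Theorem 1.} Define a system $G$ on $X_B$, with respect to all the divisors $H_i$ and $\{x_j=0\}$, by
\[ G_\D:=G_\D^{S',A'},\qquad S'=S'(\D),\quad A'=A(\D).\]

{\em The series which $G$ defines on any special stratum $Z_{S,A}$ is (\ref{special}).} To see this, carry out the operation (\ref{system}) along the chain of special pairs
\[ (S',A')\to(S',A\cup A')\to(S\cup S',A\cup A')\to(S,A\cup A')\to(S,A).\]
The first step restricts and multiplies by $(U_j)_{U_j(\D)}$ for $j\in A\setminus A'$. The last step pushes forward and multiplies by $\{U_j\}_{U_j(\D)}$ for $j\in A'\setminus A$; by the projection formula, this supplies the factors $1/(U_j)_{U_j(\D)}$. So both steps take (\ref{special}) to (\ref{special}), also when the smaller stratum is empty.

The two middle steps are pulled back from the base. Put $h=H_i(\D)$ for $i\in S\cup S'$. As noted after (\ref{special}), we may assume that $h-D_i(\g)\in\Z_{\geq 0}$, since otherwise all three middle terms vanish. For a set $S_0\not\ni i$, the matching of $f^{S_0}$ and $f^{S_0\cup i}$ gives
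\begin{align*}
\{D_i\}_h\ \iota^*f^{S_0}_\g&=f^{S_0\cup i}_\g\prod_{D_i(\g)<m\leq h}(D_i+mz)&&\text{if } h\geq 0,\\
f^{S_0}_\g&=\{D_i\}_h\ \iota_*f^{S_0\cup i}_\g\prod_{D_i(\g)<m\leq h}(D_i+mz)&&\text{if } h<0.
\end{align*}
The first identity handles $i\in S\setminus S'$, and the second handles $i\in S'\setminus S$. This proves the claim.

For each $\D$, the stratum $Z_{S'(\D),A(\D)}$ is special. By Lemma 6, the series of $G$ on it has no defect. Proposition 1, applied to $X_B$, now shows that the series of $G$ on {\em every} stratum lies on the cone of that stratum.

Take $S=\{1,\dots,r\}$ and $A\subset\{1,\dots,N\}$, so that $Z_{S,A}=E_A$. The coordinates $x_j$ with $j>N$ vanish nowhere on $E$. As in 1.4, we may discard the terms in which $U_j(\D)\neq 0$ for some $j>N$. The remaining degrees are those of 1.3. For them, (\ref{H}) gives $H_i(\D)=D_i(\g)$, and hence
\[ S'(\D)=S(\g),\qquad G_\D=\one_\D\,\pi^*f_\g\Big/\prod_{j\notin A(\D)}(U_j)_{U_j(\D)}.\]
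To pass to $E_{A(\D)}$, formula (\ref{system}) restricts this class and multiplies it by $(H_i)_{H_i(\D)}$ for $i\notin S(\g)$. Since $H_i=D_i$ on $E$, the result is $F_\D$. So the series obtained on $E_A$ is $F^A$. Thus $F^A\in\LL_{E_A}$ for all $A$, which is Theorem 1.

{\bf 5.4. Proof of Theorem 2.} We first find a spanning set of $H(E)$. Given $A$, let $S$ be the set of those $i$ for which $a_{ij}>0$ for some $j\in A$. Let $E_A^\circ$ and $D_S^\circ$ be the complements of the deeper strata. Then $E^\circ_A\to D_S^\circ$ is the quotient by $T^K$ of a principal bundle, whose group is the kernel of
\[ (w_i)_{i\notin S}:\ (\C^*)^{N-|A|}\to(\C^*)^{r-|S|}.\]
This kernel is a torus. Indeed, the columns of $(a_{ij})_{i\notin S}$ generate $\Z^{r-|S|}$, and those with $j\in A$ are zero.

Let $V$ be a sector of $E_A$ which meets $E_A^\circ$, and let $V_0$ be the sector of $D_S$ under it. Up to finite stabilizers, $V^\circ\to V_0^\circ$ is a principal torus bundle. The sector $V$ is determined by $V_0$ and the ages of the $P_i$.

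We use two facts from \cite{Deligne}. First, restriction from a smooth space to an open subspace is onto on the lowest weight part of cohomology. Second, for compact $V$, the kernel of $H^*(V)\to H^*(V^\circ)$ is spanned by Gysin images from the boundary components. A principal torus bundle is open in a vector bundle. So $H^*(V)$ is spanned by $\pi^*H^*(V_0)$ and by Gysin images from sectors of the $E_{A\cup j}$ meeting $E^\circ_{A\cup j}$. Every sector of $E$ is itself such a $V$, with $A$ the set of those $j$ for which $U_j$ has non-zero age. By induction, $H(E)$ has a basis of classes
\[ \phi_b=\iota_*(\pi^*v_b|_V),\qquad v_b\in H^*(V_0),\]
where $A$ and $V$ depend on $b$.

Introduce a generator $y_b$ of $\Gamma$ for each $b$, with the following degrees. For $j\in A$, let $u_j\in[-1,0)$ be congruent to minus the age of $U_j$ on $V$. For $j\notin A$, let $u_j=0$. Choose $d_b\in\Q^K$ congruent to minus the ages of the $P_i$ on $V$. Define $L_j(y_b)$ by requiring that $\D_b:=(y_b,d_b)$ have $U_j(\D_b)=u_j$. Then $A(\D_b)=A$, $S(y_b)=S$, and $D_i(y_b)=0$ for $i\notin S$. Also $v_b=\one_{y_b}v_b$.

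Let $f$ be the point of $\LL_{B,D}$ with $[f_{y_b}]_+=v_b$, and with $[f_\g]_+=0$ for all other $\g\neq 0$. Put $t_b=Q^{\D_b}$. (If $v_b$ is odd, multiply both $[f_{y_b}]_+$ and $t_b$ by an odd generator of $R$.) Since $y_b$ is indecomposable, $f_{y_b}$ has no negative part. All products in the coefficient of $Q^{\D_b}$ in $I_E$ are empty, so this term of $I_E$ is $t_b\phi_b$.

Consider any non-zero term of $I_E$, of degree $\D=(\b+\sum k_by_b,\,d)$. There is an $\a$ with $U_j(\D)\geq 0$ for all $j\in\a$. Since $U_j(\D_b)\leq 0$ for all $j$ and $b$, the same inequalities hold for $\D-\sum k_b\D_b=(\b,d')$. So $Q^\D$ is a monomial in the $t_b$ times a Novikov monomial $Q^\b q^{d'}$ with $(\b,d')\in\Gamma_E$. This proves the first assertion of the theorem.

The derivatives $\p I_E/\p t_b$ lie in the tangent space $T$ to $\LL_E$ at $I_E$, and reduce to the basis $\phi_b$ at the origin. Hence they generate $T$ freely over polynomials in $z$. The subspace $zT\subset\LL_E$ contains exactly one point of the form $z+\tau+O(1/z)$, namely $J_E(z,\tau)$ \cite{Givental_symplectic}. This gives the coefficients $c_b$ and the map $\tau(t)$. Modulo Novikov's variables, $\tau(t)=\sum t_b\phi_b+O(t^2)$, so $\tau(t)$ is invertible.

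\end{document}
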